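\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Finf}{\mathbb{F}_{\infty}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\low}{\langle -1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sgn}{Sgn}

\title{A short proof of the codimension 2 transfer theorem in $L$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\subset M$ be a codimension 2 submanifold with trivial normal bundle whose inclusion is injective on $\pi_1$ and surjective on $\pi_2$. Luo constructed a transfer map that takes the surgery obstruction of a normal map to $M$ to that of its restriction over $N$. He deduced that four times the symmetric signature of $N$ is invariant under homotopy equivalences of $M$. We give a short proof of this theorem, in which the transfer is evaluated by gluing two algebraic Poincar\'e pairs.
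\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed oriented $m$-manifold $M$ has two signatures that take its fundamental group into account. The index of the signature operator with coefficients in the Mishchenko bundle is a class $\Sgn^K(M)\in K_m(C^*_{\max}\pi_1(M))$. Poincar\'e duality on the chains of the universal cover gives a class $\Sgn^L(M)\in L^m(\Z\pi_1(M))$. Both are homotopy invariant. The question here is what they remember about a submanifold of codimension 2.

For the Dirac operator, this question goes back to Gromov and Lawson \cite{GL} and to Hanke, Pape and Schick \cite{HPS}. Higson, Schick and Xie \cite{HSX} treated $\Sgn^K$ and asked about $\Sgn^L$. Their result is explained by a transfer map, which is due to Kubota.

\begin{Theorem}[Kubota and Schick {\cite[Theorem 1.3]{KS}}]\label{Kthm}
Let $N$ be a closed connected codimension 2 submanifold of a closed connected oriented $m$-manifold $M$. Suppose that its normal bundle is trivial, that $\pi_1(N)\to\pi_1(M)$ is injective, and that $\pi_2(N)\to\pi_2(M)$ is surjective. Then some homomorphism
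\[
K_m(C^*_{\max}\pi_1(M))\longrightarrow K_{m-2}(C^*_{\max}\pi_1(N))
\]
sends $f_*\Sgn^K(M')$ to $2f_*\Sgn^K(f^{-1}(N))$ for all degree one maps $f:M'\to M$ of closed oriented manifolds that are transverse to $N$.
\end{Theorem}

Luo proved the version for $L$-theory. In its statement, $L_*=L^h_*$ denotes the free quadratic $L$-groups, and normal maps have degree one. We write $\sigma$ for the surgery obstruction, defined in every dimension as the class of Ranicki's quadratic kernel \cite{ATS2}. Its images in $L^p_*=L^{\langle0\rangle}_*$ and in $L^{\low}_*$ are $\sigma^p$ and $\sigma^{\low}$.

\begin{Theorem}[Luo {\cite[Theorem 1.2]{Luo}}]\label{main}
Under the hypotheses of Theorem \ref{Kthm} there are homomorphisms
\[
\rho_{M,N}:L_n(\Z\pi_1(M))\longrightarrow L^{\low}_{n-2}(\Z\pi_1(N))\qquad(n\in\Z)
\]
with the following property. If $(f,b):M'\to M$ is a normal map of closed oriented manifolds, transverse to $N$, and $N'=f^{-1}(N)$, then
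\begin{equation}\label{transferformula}
\rho_{M,N}(\sigma(f,b))=\sigma^{\low}(f|_{N'},b|_{N'}).
\end{equation}
If $f$ is an orientation preserving homotopy equivalence transverse to $N$, then
\begin{equation}\label{four}
4\big(\Sgn^L(N)-f_*\Sgn^L(N')\big)=0\in L^{m-2}(\Z\pi_1(N)).
\end{equation}
\end{Theorem}

Most of \cite{Luo} is spent on \eqref{transferformula}, which is verified there on a triangulation, by means of assembly maps, $L$-homology and ball complexes. The purpose of this note is to replace that computation by the following argument.

Cut $M$ along $N\times S^1$. The fundamental group of the exterior acts by infinite matrices over $\Z[\pi_1(N)\times\Z]$. With these coefficients, the boundary of the quadratic kernel of the exterior has two summands. One is the kernel over $N\times S^1$. On the other the meridian acts trivially, so it can be capped off with the kernel over $N\times D^2$. The result is a Poincar\'e pair whose boundary is the kernel over $N\times S^1$, and which modulo finite matrices represents the image of $\sigma(f,b)$. This gives \eqref{transferformula}.

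The ingredients of the transfer map are not new. The representation is Kubota's, as presented in \cite[Section 2]{KS}, where the same splitting along $N\times S^1$ is used to glue flat bundles. Its algebraic form, and the factorization of $\rho_{M,N}$ through $L^p_*(\Z[\pi_1(N)\times\Z])$, are Luo's. The boundary map of Theorem \ref{index} is that of Ranicki \cite[\S14]{Lower} and Carlsson and Pedersen \cite[\S4]{CP}; see also \cite[Section 4]{Luo}. Our contribution is the evaluation in Section \ref{secproof}. It needs only one formal property of the boundary map, so we do not have to compute the $L$-theory of a suspension ring, or to distinguish whether $\pi_1(N)$ has finite index.

No result of \cite{Luo} is assumed. We quote general facts of algebraic surgery (Theorems \ref{circle} and \ref{additivity}, and Section \ref{formal}) and the splitting of idempotents on complexes of projective modules.

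Section \ref{secgeom} extracts a linking number from the hypotheses. Section \ref{sectransfer} uses it to define $\rho_{M,N}$, granting Theorem \ref{index}, which is proved in Section \ref{secindex}. Section \ref{secproof} proves Theorem \ref{main}.

\section{Geometric setting}\label{secgeom}

We first fix the spaces and groups.

\begin{Construction}[Geometric setting]\label{setting}
\

$(1)$ Let $V=N\times D^2$ be a closed tubular neighborhood of $N$, let $P=N\times S^1$, and write $M=W\cup_PV$. The exterior $W$ is connected because $M$ and $P$ are. Orient $P$ as the boundary of $W$, and orient $N$ so that $P$ has the product orientation. (The other orientation of $N$ is handled by changing the sign of $\rho_{M,N}$.)

$(2)$ With a base point in $N\times\{1\}$, put
\[
\Gamma=\pi_1(M),\quad G=\pi_1(W),\quad \pi=\pi_1(V),\quad \Pi=\pi_1(P)=\pi\times\langle t\rangle,
\]
where $t$ is the meridian. We use the same letter for an element of $\Pi$ and its image in $G$.

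$(3)$ The map $G\to\Gamma$ is onto, by van Kampen's theorem. Its kernel $\Lambda$ contains $t$. Since $\pi\to G\to\Gamma$ is injective, the preimage of $\pi\subset\Gamma$ in $G$ is a semidirect product $H=\Lambda\rtimes\pi$. We identify the countable sets $G/H$ and $\Gamma/\pi$, and call the trivial coset $o$.
\end{Construction}

The next lemma records how a loop in $\Lambda$ links the lifts of $N$ to the universal cover of $M$. It is the only place where the hypothesis on $\pi_2$ enters.

\begin{Lemma}\label{linking}
There is a homomorphism $\ell:\Lambda\to\Z[G/H]$ to the free abelian group on $G/H$ such that $\ell(t)=o$ and $\ell(gkg^{-1})=g\,\ell(k)$ for all $g\in G$ and $k\in\Lambda$.
\end{Lemma}

\begin{proof}
Let $\widetilde W$ be the preimage of $W$ in the universal cover $\widetilde M$. It is connected with fundamental group $\Lambda$. So $H_1(\widetilde W)$ is the abelianization of $\Lambda$, and the deck transformations act on it by conjugation. Consider the exact sequence of $\Z\Gamma$-modules
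\[
H_2(\widetilde W)\longrightarrow H_2(\widetilde M)\longrightarrow H_2(\widetilde M,\widetilde W)\longrightarrow H_1(\widetilde W)\longrightarrow 0 .
\]
Every element of $H_2(\widetilde M)=\pi_2(M)$ is represented by a sphere in $N\times\{1\}\subset W$. Hence the first map is onto and the third is an isomorphism.

The preimage of $V$ is $\Gamma\times_\pi(\widetilde N\times D^2)$, where $\widetilde N$ is the universal cover of $N$. By excision, $H_2(\widetilde M,\widetilde W)=\Z[\Gamma/\pi]$, and $o$ corresponds to the meridian disk bounded by $t$. Take $\ell$ to be the composite $\Lambda\to H_1(\widetilde W)\cong\Z[\Gamma/\pi]$.
\end{proof}

Write $\ell_s(k)$ for the coefficient of $s\in G/H$ in $\ell(k)$. We obtain a form of the retraction in \cite[Theorem 4.3]{HPS}.

\begin{Corollary}\label{retraction}
The formula $r(ka)=t^{\ell_o(k)}a$, for $k\in\Lambda$ and $a\in\pi$, defines a homomorphism $r:H\to\Pi$. The composite $\Pi\to H\to\Pi$ is the identity, and
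\begin{equation}\label{rformula}
r(g^{-1}kg)=t^{\ell_{gH}(k)}\qquad(g\in G,\ k\in\Lambda).
\end{equation}
\end{Corollary}

\begin{proof}
The group $\pi$ fixes $o$, so $\ell_o(aka^{-1})=\ell_o(k)$ and $r$ is multiplicative. It is the identity on $\Pi$ because $\ell_o(t)=1$. Finally, the coefficient of $o$ in $\ell(g^{-1}kg)=g^{-1}\ell(k)$ is $\ell_{gH}(k)$.
\end{proof}

\section{Transfer map}\label{sectransfer}

The transfer is a composite of three maps. We begin with the categories through which it passes. From now on all chain complexes are bounded, and all Poincar\'e complexes and pairs are quadratic.

\begin{Definition}[Locally finite category]
Let $R$ be a ring with involution.

$(1)$ An object of $\F$ is a finite or countable family $(A_\alpha)$ of finitely generated projective right $R$-modules. A morphism $(A_\alpha)\to(B_\beta)$ is a matrix of module maps $A_\alpha\to B_\beta$ in which each row and each column has finitely many nonzero entries. We also regard it as a map $\bigoplus A_\alpha\to\bigoplus B_\beta$. The involution sends $(A_\alpha)$ to $(A_\alpha^*)$, and a matrix to its dual transpose.

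$(2)$ The finite families form a full subcategory $\PP$. It is equivalent to the category of finitely generated projective modules, so $L_*(\PP)=L^p_*(R)$.

$(3)$ A matrix is \emph{finite} if it has finitely many nonzero entries. Such matrices form an ideal that is preserved by the involution. Let $\Finf$ have the objects of $\F$, and the morphisms of $\F$ modulo finite matrices. The quotient functor $q:\F\to\Finf$ sends objects of $\PP$ to zero objects.
\end{Definition}

The following is all that we need to know about $L_*(\Finf)$. Its proof is postponed to Section \ref{secindex}.

\begin{Theorem}\label{index}
For every $n\in\Z$ there is a homomorphism
\[
\ind:L_n(\Finf)\longrightarrow L^p_{n-1}(R)
\]
with the following property. Let $y$ be an $n$-dimensional Poincar\'e pair in $\F$ whose boundary $c$ lies in $\PP$, so that $qy$ is a Poincar\'e complex in $\Finf$. Then $\ind[qy]=[c]$.
\end{Theorem}

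The circle factor is removed by the splitting theorem for Laurent extensions.

\begin{Theorem}[Ranicki {\cite[\S17]{Lower}, \cite{Split}}]\label{circle}
Let $\pi$ be a group and $n\in\Z$.

$(1)$ There is a homomorphism $S:L^p_{n+1}(\Z[\pi\times\Z])\to L_n^{\low}(\Z\pi)$ such that
\[
S\big(\sigma^p(h\times\mathrm{id}_{S^1})\big)=\sigma^{\low}(h)
\]
for every normal map $h$ of closed oriented $n$-manifolds whose target has fundamental group $\pi$.

$(2)$ The kernels of $L_n(\Z\pi)\to L_n^p(\Z\pi)$ and $L_n^p(\Z\pi)\to L_n^{\low}(\Z\pi)$ are annihilated by $2$.
\end{Theorem}

In (1), $S$ is the projection in \cite[Theorem 17.2]{Lower}, and the product formula of \cite[\S8]{ATS2} is included. Part (2) comes from the Rothenberg sequences, which exhibit the two kernels as quotients of Tate cohomology groups of $\Z/2$.

Now take $R=\Z\Pi$. All group rings carry the involution $g\mapsto g^{-1}$.

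\begin{Construction}[The representation]
Let $H$ act on $R$ by left multiplication through $r$, and put
\[
U=\Z G\otimes_{\Z H}R .
\]
Choose representatives $g_s$ of the cosets $s\in G/H$, with $g_o=1$. The elements $e_s=g_s\otimes1$ form a basis of the right $R$-module $U$, which makes $U$ an object of $\F$ with $U^*=U$. The left action of $g\in G$ is
\[
\lambda(g)\,e_s=e_{gs}\cdot r(g_{gs}^{-1}\,g\,g_s).
\]
This matrix has one nonzero entry in each row and column, and that entry lies in $\Pi$. Thus $\lambda(g)^*=\lambda(g^{-1})$, and $\lambda:\Z G\to\End_{\F}(U)$ is a homomorphism of rings with involution. Write $U=R\oplus U'$, where $R$ is spanned by $e_o$ and $U'$ by the other $e_s$.
\end{Construction}

\begin{Lemma}\label{rep}
$(1)$ For $k\in\Lambda$ the matrix $\lambda(k)-1$ is finite. Hence $q\lambda$ descends to a homomorphism of rings with involution $\bar\lambda:\Z\Gamma\to\End_{\Finf}(U)$.

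$(2)$ The group $\Pi$ preserves the decomposition $U=R\oplus U'$. It acts on $R$ by left multiplication. It acts on $U'$ through the projection $\Pi\to\pi$ and a homomorphism of rings with involution $\mu:\Z\pi\to\End_{\F}(U')$.
\end{Lemma}

\begin{proof}
An element $k\in\Lambda$ fixes every coset, so \eqref{rformula} gives $\lambda(k)e_s=e_s\,t^{\ell_s(k)}$. Only finitely many $\ell_s(k)$ are nonzero, which proves (1).

An element $a\in\Pi$ fixes $o$ and permutes the other cosets, and $\lambda(a)e_o=e_or(a)=e_oa$. Since $\ell(t)=o$, the element $t$ fixes $e_s$ for $s\ne o$. This proves (2).
\end{proof}

Applying $\lambda$ to each entry of a matrix defines an additive functor $(\Z G)^k\mapsto U^k$ from finitely generated free $\Z G$-modules to $\F$. It preserves the involution, and therefore acts on Poincar\'e complexes and pairs. The same holds for $\mu$ and $\bar\lambda$, and we denote all three functors by the same letters as the homomorphisms.

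\begin{Definition}[Transfer map]
The map $\rho_{M,N}$ is the composite
\[
L_n(\Z\Gamma)\xrightarrow{\ \bar\lambda_*\ }L_n(\Finf)\xrightarrow{\ \ind\ }L^p_{n-1}(\Z\Pi)\xrightarrow{\ S\ }L^{\low}_{n-2}(\Z\pi).
\]
\end{Definition}

\section{Proof of Theorem \ref{index}}\label{secindex}

We follow the method of \cite[\S14]{Lower} and \cite[\S4]{CP}: lift a complex to $\F$ and take its algebraic boundary. In this section $R$ is any ring with involution.

\subsection{Constructions of algebraic surgery}\label{formal}

We recall the formalism of \cite[\S\S3--4]{ATS1}, in the setting of additive categories with involution \cite{Add}, \cite[\S\S1, 3]{Blue}.

An $n$-dimensional quadratic complex $x=(C,\psi)$ is a chain complex $C$ with an $n$-cycle $\psi$ in the homotopy orbit complex $\Hom(C^*,C)_{h\Z/2}$. Thus $\psi$ consists of finitely many morphisms $C_i^*\to C_{i'}$. An $(n+1)$-dimensional quadratic pair with boundary $x$ consists of a chain map $j:C\to D$ and an $(n+1)$-chain $\delta\psi$ in $\Hom(D^*,D)_{h\Z/2}$ with $d(\delta\psi)=j\psi j^*$. A pair with boundary $0$ is just a quadratic complex.

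The complex, respectively the pair, is Poincar\'e if its duality map $C^{n-*}\to C$, respectively $D^{n+1-*}\to\Cone(j)$, is a chain equivalence. Quadratic structures can be transported along chain equivalences. We write $\simeq$ for homotopy equivalence and $-x$ for $(C,-\psi)$.

We use four constructions. They are given by matrix formulas, so they commute with additive functors that preserve the involution.

\begin{enumerate}
\item[(A1)] \emph{Algebraic boundary.} An $n$-dimensional quadratic complex $x$ determines a null-cobordant $(n-1)$-dimensional Poincar\'e complex $\partial x$. Its chain complex is a shift of the cone of the duality map of $x$. The operation $\partial$ respects sums, signs and homotopy equivalence.
\item[(A2)] \emph{Thom complex.} A Poincar\'e pair $y$ with boundary $c$ determines a quadratic complex $y/c$, with chain complex $\Cone(j)$, such that $\partial(y/c)\simeq c$. If $c=0$, then $y/c=y$.
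\item[(A3)] \emph{Surgery.} A quadratic pair $z$ with boundary $x$ determines a quadratic complex $x'$ with $\partial x'\simeq\partial x$. The chain complex of $x'$ is a shift of the cone of the duality map of $z$.
\item[(A4)] \emph{Union.} Poincar\'e pairs $y$ and $y'$ with boundaries $c\oplus c'$ and $-c'$ can be glued to a Poincar\'e pair $y\cup_{c'}y'$ with boundary $c$.
\end{enumerate}

\subsection{Lifting and finiteness}

Both lemmas below rest on the following observation.

\begin{enumerate}
\item[$(*)$] Let $D_i$ be objects of $\F$, almost all zero, with morphisms $d:D_i\to D_{i-1}$. Suppose we are given finitely many finite matrices, each with target some $D_i$. Then there are finite subfamilies $E_i\subset D_i$ that contain the images of these matrices and satisfy $d(E_i)\subset E_{i-1}$.
\end{enumerate}
Indeed, one chooses the $E_i$ by downward induction on $i$, using that each column of $d$ has finitely many nonzero entries.

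\begin{Lemma}\label{lift}
Let $x$ be a quadratic complex in $\F$. Every quadratic pair in $\Finf$ with boundary $qx$ is isomorphic, relative to the boundary, to $qz$ for a quadratic pair $z$ in $\F$ with boundary $x$. In particular, taking $x=0$, every quadratic complex in $\Finf$ lifts to $\F$ up to isomorphism.
\end{Lemma}

\begin{proof}
Let $x=(C,\psi)$. Choose morphisms of $\F$ that represent the differential $d$ of $D$, the chain map $j$, and the components of $\delta\psi$ in the given pair. The components of
\[
d^2,\qquad dj-jd,\qquad d(\delta\psi)-j\psi j^*
\]
are finite matrices. Apply $(*)$ to them, and let $\kappa:D_i\to\bar D_i$ be the projection onto the subfamily complementary to $E_i$. Then $\kappa$ kills all of these matrices.

Since $d(E_i)\subset E_{i-1}$, there is $\bar d$ with $\bar d\kappa=\kappa d$, and hence $\kappa^*\bar d^*=d^*\kappa^*$. Put $\bar\jmath=\kappa j$ and $\overline{\delta\psi}=\kappa\,\delta\psi\,\kappa^*$. Then
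\begin{gather*}
\bar d^2\kappa=\kappa d^2=0,\qquad \bar d\bar\jmath-\bar\jmath d=\kappa(dj-jd)=0,\\
d(\overline{\delta\psi})-\bar\jmath\psi\bar\jmath^*=\kappa\big(d(\delta\psi)-j\psi j^*\big)\kappa^*=0 .
\end{gather*}
As $\kappa$ is split surjective, $\bar d^2=0$. So these data form a quadratic pair $z$ with boundary $x$. Since the $E_i$ are finite, $q\kappa$ is the required isomorphism.
\end{proof}

\begin{Lemma}\label{finite}
If $C$ is a chain complex in $\F$ and $qC$ is contractible, then $C$ is chain equivalent in $\F$ to a chain complex in $\PP$.
\end{Lemma}

\begin{proof}
Lift a contraction of $qC$ to morphisms $h$ in $\F$. The chain map $1-dh-hd$ consists of finite matrices. By $(*)$ it factors as
\[
C\xrightarrow{\ e\ }E\xrightarrow{\ \iota\ }C,
\]
where $\iota$ is the inclusion of a subcomplex that lies in $\PP$. Then $\iota e\simeq1$, so $e\iota$ is an idempotent in the homotopy category of bounded complexes in $\PP$. Idempotents split in this category \cite[Theorem 2.8]{BS}. Thus there are a complex $B$ in $\PP$ and chain maps $\alpha:E\to B$ and $\beta:B\to E$ with $\alpha\beta\simeq1$ and $\beta\alpha\simeq e\iota$. The maps $\alpha e$ and $\iota\beta$ are inverse chain equivalences between $C$ and $B$.
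\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Let $x$ be an $n$-dimensional quadratic complex in $\F$ such that $qx$ is Poincar\'e. By (A1), the chain complex of $\partial x$ becomes contractible in $\Finf$. By Lemma \ref{finite}, $\partial x$ is homotopy equivalent to a Poincar\'e complex in $\PP$. The latter is unique up to homotopy equivalence in $\PP$, because $\PP$ is a full subcategory. Call its class $I(x)\in L^p_{n-1}(R)$. The function $I$ respects sums and signs.

Suppose that $qx$ is null-cobordant. By Lemma \ref{lift}, $x$ is the boundary of a quadratic pair $z$ in $\F$ such that $qz$ is Poincar\'e. Surgery (A3) gives $x'$ with $\partial x'\simeq\partial x$, and the chain complex of $x'$ becomes contractible in $\Finf$. By Lemma \ref{finite}, $x'\simeq x''$ for a quadratic complex $x''$ in $\PP$. Now $\partial x''$ is null-cobordant in $\PP$ by (A1), so $I(x)=[\partial x'']=0$.

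Applied to differences $x_1\oplus-x_2$, this shows that $I(x)$ depends only on the class $[qx]\in L_n(\Finf)$. Every class has this form by Lemma \ref{lift}. Hence $\ind[qx]=I(x)$ defines a homomorphism.

Finally, let $y$ and $c$ be as in the theorem. Since $qc=0$, we have $q(y/c)\cong qy$. Therefore $\ind[qy]=I(y/c)=[c]$ by (A2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $(f,b):M'\to M$ be a normal map transverse to $N$, and write $f_N$ for the normal map $(f|_{N'},b|_{N'})$. After a homotopy that does not change $f_N$, we may assume that $V'=f^{-1}(V)$ is $N'\times D^2$, and that the normal map restricts there to $f_N\times\mathrm{id}_{D^2}$. Then $M'=W'\cup_{P'}V'$ with $W'=f^{-1}(W)$, and the normal map $f_P:P'\to P$ is $f_N\times\mathrm{id}_{S^1}$.

We use the additivity of the quadratic kernel. A subscript denotes extension of scalars to the indicated group ring.

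\begin{Theorem}[Ranicki {\cite[\S6]{ATS2}, \cite[\S\S1.7, 7.5]{Exact}}]\label{additivity}
The quadratic kernels of $(f,b)$ over $P$, $W$ and $V$ provide, in finitely generated free modules,
\begin{enumerate}
\item an $(m-1)$-dimensional Poincar\'e complex $c$ over $\Z\Pi$ with $[c]=\sigma(f_P)$,
\item an $m$-dimensional Poincar\'e pair $w$ over $\Z G$ with boundary $c_G$,
\item an $m$-dimensional Poincar\'e pair $v$ over $\Z\pi$ with boundary $-c_\pi$,
\end{enumerate}
such that $\sigma(f,b)=[\,w_\Gamma\cup_{c_\Gamma}v_\Gamma\,]\in L_m(\Z\Gamma)$.
\end{Theorem}

This holds without the hypotheses on $\pi_1$ and $\pi_2$. It is the chain level form of the fact that $\sigma(f,b)$ and the relative surgery obstruction $[c,w]$ of $(W',P')\to(W,P)$ have the same image in $L_m(\Z\pi\to\Z\Gamma)$. Indeed, $f\times\mathrm{id}_{[0,1]}$ is a normal bordism between these two problems, in which $V'\times\{1\}$ is the bordism of the boundaries.

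We can now evaluate the transfer.

\begin{Theorem}\label{key}
We have $\ind\bar\lambda_*\sigma(f,b)=\sigma^p(f_P)$ in $L^p_{m-1}(\Z\Pi)$.
\end{Theorem}

\begin{proof}
Take $c$, $w$ and $v$ from Theorem \ref{additivity}. Then $\lambda(w)$ and $\mu(v)$ are Poincar\'e pairs in $\F$. By Lemma \ref{rep}(2), their boundaries are
\[
\lambda(c_G)=c\oplus\mu(c_\pi)\qquad\text{and}\qquad-\mu(c_\pi).
\]
By (A4), the union
\[
y=\lambda(w)\cup_{\mu(c_\pi)}\mu(v)
\]
is a Poincar\'e pair in $\F$ with boundary $c$, and $c$ lies in $\PP$.

It remains to identify $qy$. By the definition of $\bar\lambda$, we have $q\lambda(w)=\bar\lambda(w_\Gamma)$. The inclusion $u:U'\to U$ satisfies $u\mu(a)=\lambda(a)u$ for $a\in\pi$. Moreover $u^*u=1$ and $1-uu^*$ is finite, so $qu$ is invertible with inverse $qu^*$. Hence $qu$ induces an isomorphism of pairs $q\mu(v)\cong\bar\lambda(v_\Gamma)$. On the boundary, this isomorphism is $q$ applied to the inclusion $\mu(c_\pi)\to\lambda(c_G)$, which is the map along which $y$ was glued. Therefore
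\[
qy\cong\bar\lambda(w_\Gamma)\cup_{\bar\lambda(c_\Gamma)}\bar\lambda(v_\Gamma)=\bar\lambda(w_\Gamma\cup_{c_\Gamma}v_\Gamma).
\]
So $[qy]=\bar\lambda_*\sigma(f,b)$, and Theorem \ref{index} gives $\ind\bar\lambda_*\sigma(f,b)=[c]=\sigma^p(f_P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{key} and \ref{circle}(1),
\[
\rho_{M,N}(\sigma(f,b))=S\big(\sigma^p(f_N\times\mathrm{id}_{S^1})\big)=\sigma^{\low}(f_N),
\]
which is \eqref{transferformula}.

Now let $f$ be an orientation preserving homotopy equivalence. Pulling back the stable normal bundle of $M'$ along a homotopy inverse makes $f$ a normal map $(f,b)$. Its kernel is contractible, so $\sigma(f,b)=0$, and hence $\sigma^{\low}(f_N)=0$. Theorem \ref{circle}(2) gives first $2\sigma^p(f_N)=0$ and then $4\sigma(f_N)=0$. The symmetrization homomorphism $L_{m-2}(\Z\pi)\to L^{m-2}(\Z\pi)$ sends $\sigma(f_N)$ to $f_*\Sgn^L(N')-\Sgn^L(N)$ \cite[\S\S2, 4]{ATS2}. This proves \eqref{four}.
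\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001), 819--834.

\bibitem{CP} G.~Carlsson and E.~K. Pedersen, \emph{Controlled algebra and the Novikov conjectures for $K$- and $L$-theory}, Topology 34 (1995), 731--758.

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

\bibitem{HPS} B.~Hanke, D.~Pape and T.~Schick, \emph{Codimension two index obstructions to positive scalar curvature}, Ann. Inst. Fourier 65 (2015), 2681--2710.

\bibitem{HSX} N.~Higson, T.~Schick and Z.~Xie, \emph{$C^*$-algebraic higher signatures and an invariance theorem in codimension two}, Geom. Topol. 22 (2018), 3671--3699.

\bibitem{KS} Y.~Kubota and T.~Schick, \emph{The Gromov--Lawson codimension 2 obstruction to positive scalar curvature and the $C^*$-index}, Geom. Topol. 25 (2021), 949--960.

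\bibitem{Luo} Y.~Luo, \emph{Codimension 2 transfer of signatures in $L$ theory}, arXiv:2510.22624 (2025).

\bibitem{ATS1} A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. (3) 40 (1980), 87--192.

\bibitem{ATS2} A.~Ranicki, \emph{The algebraic theory of surgery II. Applications to topology}, Proc. London Math. Soc. (3) 40 (1980), 193--283.

\bibitem{Exact} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical Notes 26, Princeton University Press, 1981.

\bibitem{Split} A.~Ranicki, \emph{Algebraic and geometric splittings of the $K$- and $L$-groups of polynomial extensions}, in Transformation Groups, Pozna\'n 1985, Lecture Notes in Math. 1217, Springer, 1986.

\bibitem{Add} A.~Ranicki, \emph{Additive $L$-theory}, $K$-Theory 3 (1989), 163--195.

\bibitem{Blue} A.~Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Mathematics 102, Cambridge University Press, 1992.

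\bibitem{Lower} A.~Ranicki, \emph{Lower $K$- and $L$-theory}, London Math. Soc. Lecture Note Series 178, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
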